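\documentclass{amsart}
\usepackage{amssymb}
\title{Monotonicity of F-blowup sequences and F-purity of branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\AA{\mathbb A}
\def\FF{\mathbb F}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\cO{\mathcal O}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\eps{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\FB}{FB}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\begin{abstract}
Yasuda proved that the F-blowup sequence of an F-pure variety is monotone:
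each term dominates the preceding one. We weaken the hypothesis to
F-purity of the analytic branches, and we prove a converse. The branches
of a variety are F-pure if and only if all its suspensions $xy=f$ have
monotone F-blowup sequences. If one branch is not F-pure, then there is a
single suspension for which domination fails at every sufficiently large
step. We also give an exact criterion for each individual step, and show
that monotonicity fails for F-rational varieties, already in dimension two.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $d$-dimensional variety over an algebraically closed field
$k$ of characteristic $p>0$, and put $q=p^e$. The fibers of the $e$-th
Frobenius morphism over the smooth points of $X$ are fat points of length
$q^d$. Their closure in the Hilbert scheme is the \emph{$e$-th F-blowup}
$\FB_eX$ of \cite{Y12}. It is projective and birational over $X$, so
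there are birational maps
\[
 \rho_e:\FB_{e+1}X\dashrightarrow\FB_eX .
\]
The F-blowup sequence is called \emph{monotone} if every $\rho_e$ is a
morphism.

Yasuda \cite[Theorem 1.2]{Y09} proved monotonicity for F-pure varieties.
He also found a monomial curve for which it fails. Hara, Sawada and Yasuda
\cite{HSY} showed that it fails for certain non-F-pure simple elliptic
singularities; see also \cite{Hara}. None of these counterexamples is
F-injective. On the other hand, some non-F-pure singularities do have
monotone sequences, for instance the rational double points $D_{2n}^0$ in
characteristic two \cite[\S3]{HSY}. One may therefore ask how far the
hypothesis of F-purity can be relaxed, and whether Yasuda's theorem has a
converse in some form.

We answer both questions by considering, along with $X$, the following
varieties over $X$.

\begin{defn}
A \emph{suspension} of $X$ is a variety of the form
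\[
 Y=\{xy=f\}\subset U\times\AA^n\times\AA^2 ,
\]
where $U\subset X$ is a nonempty affine open subset, $n\ge0$, $f$ is a
nonzero regular function on $U\times\AA^n$, and $x,y$ are the coordinates
of $\AA^2$.
\end{defn}

A \emph{branch} of $X$ is the quotient of a complete local ring
$\widehat\cO_{X,P}$ by one of its minimal primes. A branch $A$ is
\emph{F-pure} if $A\to A^{1/p}$ splits as a map of $A$-modules.

\begin{thm}\label{thm-sufficient}
If every branch of $X$ is F-pure, then the F-blowup sequences of $X$ and
of all its suspensions are monotone.
\end{thm}

The branches of an F-pure variety are F-pure, because a Frobenius
splitting is compatible with the minimal primes. The converse is false, as
a plane curve with a tacnode or an ordinary triple point shows. Thus
Theorem \ref{thm-sufficient} strictly extends \cite[Theorem 1.2]{Y09}. Its
proof is short and close in spirit to that paper. Our main result is the
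converse, which holds in a strong form.

\begin{thm}\label{thm-converse}
If some branch of $X$ is not F-pure, then there is a suspension $Y$ of $X$
such that, for every sufficiently large $e$, $\FB_{e+1}Y$ does not
dominate $\FB_eY$.
\end{thm}

The complete local rings of a normal variety are domains, so the two
theorems give the following characterization.

\begin{cor}\label{cor-main}
For any variety $X$, the following are equivalent:
\begin{enumerate}
\item Every branch of $X$ is F-pure.
\item Every suspension of $X$ has a monotone F-blowup sequence.
\item For every suspension of $X$, the map $\rho_e$ is a morphism for
infinitely many $e$.
\end{enumerate}
If $X$ is normal, they hold if and only if $X$ is F-pure.
\end{cor}

In particular, the varieties with F-pure branches form the largest class
which is closed under suspension and on which monotonicity holds, or even
holds for large $e$.

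There is also an exact criterion for each fixed $e$. Let
$\gamma:\Spec k[[\pi]]\to X$ be a formal arc whose generic point lies in
the smooth locus. Write $T_e(\gamma)$ for the pull-back of the algebra
$\cO_X^{1/q}$ by $\gamma$, modulo torsion.

\begin{thm}\label{thm-level}
Fix $e\ge1$. Then $\rho_e$ is a morphism for every suspension of $X$ if
and only if the following holds:
\begin{quotation}
$(\mathrm P_e)$ For every such $\gamma$, the map
$T_e(\gamma)\to T_{e+1}(\gamma)$ splits as a map of
$T_e(\gamma)$-modules.
\end{quotation}
\end{thm}

Finally, F-purity cannot be replaced by F-injectivity or even by
F-rationality.

\begin{prop}\label{prop-F-rational}
In every characteristic $p>0$:
\begin{enumerate}
\item For each $e\ge1$ there is an F-rational surface for which $\rho_e$
is not a morphism.
\item There is an F-rational variety for which $\rho_e$ is a morphism for
only finitely many $e$.
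\end{enumerate}
\end{prop}

The proofs use the decomposition of the Frobenius push-forward on
$\{xy=f\}$ into pieces governed by the powers $f^{j/q}$. Over a regular
base, this decomposition appears in the work of Alhazmy and Katzman
\cite{AK}. It turns domination into a question on the elementary divisors
of these powers along arcs. For Theorem \ref{thm-converse} we take $f$ to
be a product. One factor records the failure of F-purity, and produces an
elementary divisor of a special kind exactly when $p\nmid j$. The other
factors depend only on $p$. They ensure that an elementary divisor
produced by the exponent $j/q$ can be matched at the next level only by
the exponent $pj/pq$, for which the special one is absent.

\subsection*{Outline of the paper}
Section \ref{sec-prelim} describes F-blowups in terms of arcs. Theorem
\ref{thm-sufficient} is proved in Section \ref{sec-sufficient}, and
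Theorem \ref{thm-level} in Section \ref{sec-level}. Section
\ref{sec-polynomial} studies the polynomial which singles out one
exponent. We use it in Section \ref{sec-converse} to prove Theorem
\ref{thm-converse}. The F-rational examples are in Section
\ref{sec-F-rational}.

\subsection*{Conventions}
Varieties are integral, separated and of finite type over $k$. Points are
closed unless they are called generic. We always write $q=p^e$.

\section{Preliminaries}\label{sec-prelim}

Our statements are local on $X$, so let $X=\Spec R$. We use the fact that
$\FB_eX$ is the universal flattening of $\cO_X^{1/q}$ \cite{Y12}. That is,
a blowup of $X$ dominates $\FB_eX$ if and only if the pull-back of
$\cO_X^{1/q}$ to it is locally free modulo torsion.

\begin{defn}
An \emph{arc} of $X$ is a $k$-algebra homomorphism $\gamma:R\to V$, where
$V$ is a valuation ring with residue field $k$ and $R_{\ker\gamma}$ is
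regular. It is \emph{formal} if $V=k[[\pi]]$. We put
\[
 T_e(\gamma):=(V\otimes_RR^{1/q})/\text{torsion},\qquad
 Z_e(\gamma):=\Spec\,(T_e(\gamma)\otimes_Vk)\subset\Spec R^{1/q}.
\]
\end{defn}

The $V$-algebra $T_e(\gamma)$ is free of rank $q^d$. We denote the image
of $r^{1/q}$ in it by the same symbol. By properness, $\gamma$ lifts
uniquely to $\Spec V\to\FB_eX$. The pull-back of the tautological bundle
is a free quotient of $V\otimes_RR^{1/q}$ of rank $q^d$, so it equals
$T_e(\gamma)$. Hence the lift sends the closed point to $Z_e(\gamma)$.

The map $T_e(\gamma)\to T_{e+1}(\gamma)$ is injective, since it is so over
the fraction field of $V$. The formation of $T_e$ commutes with extension
of the valuation ring. For two arcs with values in $V$, the induced arc of
the product variety satisfies
\begin{equation}\label{eq-product}
 T_e(\gamma\times\gamma')=T_e(\gamma)\otimes_VT_e(\gamma').
\end{equation}
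For the arc $t\mapsto c$ of $\AA^1$, we have $T_e=V[t^{1/q}]/(t-c)$.

The second part of the next lemma is a global form of
\cite[Theorem 1.3]{Y09}.

\begin{lem}\label{lem-arcs}
\begin{enumerate}
\item If $\rho_e$ is a morphism, then
$\rho_e(Z_{e+1}(\gamma))=Z_e(\gamma)$ for every arc $\gamma$.
\item Let $X^\circ$ be a dense open subset of the smooth locus. Suppose
that $T_e(\gamma)\to T_{e+1}(\gamma)$ splits over $k[[\pi]]$ for every
formal arc with generic point in $X^\circ$. Then $\rho_e$ is a morphism.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the uniqueness of lifts. For (2), let
$W=\FB_{e+1}X$, and let $\psi$ be the natural map from the pull-back of
$\cO_X^{1/q}$ to the tautological bundle of $W$. Every point $w\in W$ is
the center of the lift of a formal arc $\gamma$ with generic point in
$X^\circ$. Along this arc, $\Coker\psi$ becomes
$T_{e+1}(\gamma)/T_e(\gamma)$. So its fiber at $w$ has dimension
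$(pq)^d-q^d$. As $W$ is reduced, $\Coker\psi$ is locally free, and so is
the image of $\psi$. This image is the pull-back of $\cO_X^{1/q}$ modulo
torsion, because $\psi$ is generically injective.
\end{proof}

\begin{lem}\label{lem-suspension}
Let $\Spec S$ be a variety, $0\ne f\in S$ and $B=S[x,y]/(xy-f)$. Let
$\delta:B\to V$ be an arc with $\delta(x)\ne0$, and let $\gamma$ be its
restriction to $S$. Then $\gamma$ is an arc, and
\[
 T_e(\delta)=\bigoplus_{j=0}^{q-1}\fa_j\,x^{-j/q},\qquad
 \fa_j:=(f^{j/q},\delta(x))\,T_e(\gamma).
\]
\end{lem}

\begin{proof}
We have $B_x=S[x^{\pm1}]$. This shows that $\gamma$ is an arc and that,
for the fraction field $K$ of $V$,
\[
 K\otimes_BB^{1/q}=\bigoplus_{j=0}^{q-1}(K\otimes_SS^{1/q})\,x^{-j/q}.
\]
Here $T_e(\delta)$ is the $V$-span of the image of $B^{1/q}$. As a
$B$-module, $B^{1/q}$ is generated by the elements
\begin{equation}\label{eq-generators}
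 b\,y^{j/q}+b'x^{1-j/q}=(bf^{j/q}+b'x)\,x^{-j/q}
 \qquad(b,b'\in S^{1/q},\ 0\le j<q).
\end{equation}
The formula follows.
\end{proof}

A formal arc $\gamma$ extends to the completion $\widehat R$ of $R$ at its
center. Let $\fq\subset\widehat R$ be the kernel. Since $R$ is excellent,
$\widehat R_\fq$ is regular. So $\fq$ contains a unique minimal prime
$\fp$, and $\fp\widehat R_\fq=0$. We say that $\gamma$ \emph{lies on} the
branch $A=\widehat R/\fp$. We have
$\widehat R^{1/q}=\widehat R\otimes_RR^{1/q}$, and the kernel of
$\widehat R^{1/q}\to A^{1/q}$ vanishes at $\fq$. Therefore
\begin{equation}\label{eq-branch}
 T_e(\gamma)=(k[[\pi]]\otimes_AA^{1/q})/\text{torsion}.
\end{equation}

We will need the following case of Hochster's theorem on cyclic purity.

\begin{thm}[\cite{Ho77}]\label{thm-Hochster}
Let $T$ be a complete Noetherian local ring of positive dimension, without
embedded primes and Gorenstein at its minimal primes. If a finite
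extension $T\subset T'$ does not split as a map of $T$-modules, then
$JT'\cap T\ne J$ for some ideal $J\subset T$.
\end{thm}

This applies to a branch of positive dimension. It also applies to
$T_e(\gamma)$ for a formal arc $\gamma$. Indeed this is a finite free local
$k[[\pi]]$-algebra, and its generic fiber is a complete intersection, being
a fiber of Frobenius over the smooth locus.

\section{Proof of Theorem \ref{thm-sufficient}}\label{sec-sufficient}

\begin{prop}\label{prop-sufficient}
If $X$ satisfies $(\mathrm P_e)$, then $\rho_e$ is a morphism for $X$ and
for every suspension of $X$.
\end{prop}

\begin{proof}
The assertion for $X$ is Lemma \ref{lem-arcs}(2). The affine line
satisfies $(\mathrm P_e)$, and hence by \eqref{eq-product} so does
$U\times\AA^n$ for every open $U\subset X$.

Let $\delta$ be a formal arc of a suspension with $\delta(x)\ne0$, and use
the notation of Lemma \ref{lem-suspension}. The map
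$T_e(\delta)\to T_{e+1}(\delta)$ sends the $j$-th summand to the $pj$-th
by the inclusion $\fa_j\subset\fa_jT_{e+1}(\gamma)$. A
$T_e(\gamma)$-linear retraction $T_{e+1}(\gamma)\to T_e(\gamma)$ restricts
to a retraction of each of these inclusions. So Lemma \ref{lem-arcs}(2)
applies again.
\end{proof}

Now suppose that all branches of $X$ are F-pure, and let $\gamma$ be a
formal arc lying on the branch $A$. There is an $A^{1/q}$-linear
retraction $A^{1/pq}\to A^{1/q}$. By \eqref{eq-branch}, it induces a
$T_e(\gamma)$-linear retraction $T_{e+1}(\gamma)\to T_e(\gamma)$. Thus
$(\mathrm P_e)$ holds for every $e$, and Theorem \ref{thm-sufficient}
follows from Proposition \ref{prop-sufficient}.

\section{On domination for a fixed $e$}\label{sec-level}

Let $v$ denote the valuation of $V$. A square matrix over $V$ can be
diagonalized by row and column operations. We call the values of the
nonzero diagonal entries its \emph{elementary divisors}. Counted with
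multiplicity, the $l$ smallest of them add up to the least value of an
$l\times l$ minor. For a function $f$ and an arc $\gamma$, put
\[
 E_e^j(f,\gamma):=\{\text{elementary divisors of multiplication by
 $f^{j/p^e}$ on $T_e(\gamma)$}\}.
\]

\begin{prop}\label{prop-criterion}
Let $\gamma:S\to V$ be an arc of a variety $\Spec S$, and let
$0\ne f\in S$. Suppose that some $a\in E_e^j(f,\gamma)$, with $0<j<q$,
belongs to none of the sets $E_{e+1}^{j'}(f,\gamma)$, $0\le j'\le pq$.
Then $\rho_e$ is not a morphism for $\Spec S[x,y]/(xy-f)$.
\end{prop}

\begin{proof}
Since $f^{j/q}$ divides the scalar $\gamma(f)$, we have
$0\le a\le v(\gamma(f))$. The cases $j'=0$ and $j'=pq$ show that both
inequalities are strict. Choose $\xi\in V$ with $v(\xi)=a$. For
$c\in k^*$, extend $\gamma$ to an arc $\delta_c$ of $B=S[x,y]/(xy-f)$ by
\[
 x\mapsto c\xi,\qquad y\mapsto\gamma(f)/(c\xi).
\]
Both images lie in the maximal ideal. So the center $\fn\subset B$ of
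$\delta_c$ is independent of $c$.

The elements \eqref{eq-generators} span $B^{1/q}/\fn B^{1/q}$. Hence, by
Lemma \ref{lem-suspension}, the subscheme $Z_e(\delta_c)$ determines, and
is determined by, the kernels of the maps
\[
 (f^{j/q},c\xi):T_e(\gamma)^{\oplus2}\otimes_Vk\longrightarrow
 \fa_j\otimes_Vk\qquad(0\le j<q).
\]
Choose bases of the source and target of $f^{j/q}$ which make it diagonal,
with entries $d_l$. Use the target basis also for the second copy of
$T_e(\gamma)$. The map above is then the direct sum of the reductions of
the maps $(d_l,c\xi):V^2\to d_lV+\xi V$. The kernel of such a reduction is
the line in $k^2$ spanned by
\[
 \begin{cases}
 (1,0)&\text{if }v(d_l)>a,\\
 (0,1)&\text{if }v(d_l)<a,\\
 (c,-\overline{d_l/\xi})&\text{if }v(d_l)=a.
 \end{cases}
\]
The third case occurs at level $e$, so the $Z_e(\delta_c)$ are pairwise
distinct. It does not occur at level $e+1$, so the $Z_{e+1}(\delta_c)$ all
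coincide. Now apply Lemma \ref{lem-arcs}(1).
\end{proof}

To combine several arcs, we let them take values in independent groups.
Let $V_n$ be the valuation ring of the field of Hahn series over $k$ with
lexicographically ordered value group $\ZZ^n$. Then $V_1=k[[\pi]]$, and
$V_n$ and $V_{n'}$ embed in $V_{n+n'}$ through the two blocks of
coordinates. Let $\gamma$ and $\gamma'$ be arcs of two varieties, with
values in $V_n$ and $V_{n'}$, and let $f$ and $f'$ be functions on these
varieties. A tensor product of diagonal matrices is diagonal, so
\eqref{eq-product} gives
\begin{equation}\label{eq-E-product}
 E_e^j(ff',\gamma\times\gamma')
 =E_e^j(f,\gamma)\times E_e^j(f',\gamma')\subset\ZZ^n\times\ZZ^{n'}.
\end{equation}

We regard $O:=k[[\pi,\eps]]$ as a subring of $V_2$, with $v(\pi)=(1,0)$
and $v(\eps)=(0,1)$. A subset of $\ZZ^2$ is called \emph{steady} if it is
contained in $\ZZ\times\{0\}$. A square matrix over $O$ is called steady
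if its set of elementary divisors over $V_2$ is steady.

\begin{lem}\label{lem-steady}
A square matrix $\phi$ over $O$ is steady if and only if
$\Coker\phi\otimes_OO/(\pi^\nu)$ is a free $k[[\eps]]$-module for every
$\nu\ge1$.
\end{lem}

\begin{proof}
For $l$ at most the rank of $\phi$, let $(a_l,c_l)$ be the least value of
an $l\times l$ minor. Then $a_l$ is the least $\pi$-order of such a minor.
We have $c_l=0$ if and only if this least order is unchanged by setting
$\eps=0$. So $\phi$ is steady if and only if it has the same Smith normal
form over $k((\eps))[[\pi]]$ and over $O/(\eps)$. This means that, for each
$\nu$, the generic and special fibers of the finite $k[[\eps]]$-module
$\Coker\phi\otimes O/(\pi^\nu)$ have the same dimension.
\end{proof}

For a formal arc $\gamma$ of $X$ and elements $u_0,\dots,u_r\in R$,
consider the condition
\begin{equation}\label{eq-obstruction}
 u_0^{1/q}\notin(u_1^{1/q},\dots,u_r^{1/q})\,T_e(\gamma),\qquad
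 u_0^{1/q}\in(u_1^{1/q},\dots,u_r^{1/q})\,T_{e+1}(\gamma).
\end{equation}
We attach to these elements the function
\begin{equation}\label{eq-g}
 g:=w_1w_2+zt_0u_0+t_1u_1+\dots+t_ru_r
\end{equation}
on $X\times\AA^{r+4}$. The part linear in the $t_i$ is modeled on
Hochster's forcing algebras \cite{Ho94}. The term $w_1w_2$ is handled by a
computation with Jordan blocks, in the manner of Han and Monsky \cite{HM}.
Extend $\gamma$ to an arc $\tilde\gamma$ of $X\times\AA^{r+4}$ with values
in $V_2$, by sending $z$ to $\eps$ and all $t_i$ and $w_i$ to $0$.

\begin{prop}\label{prop-g}
Assume \eqref{eq-obstruction}.
\begin{enumerate}
\item If $0<j<q$ and $p\nmid j$, then $E_e^j(g,\tilde\gamma)$ is not
steady.
\item If $p\mid j'$, then $E_{e+1}^{j'}(g,\tilde\gamma)$ is steady.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In this part the letters $z,t_i,w_i$ stand for the $q$-th roots of the
variables, so that $z^q=\eps$. Put $T=T_e(\gamma)$ and
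\[
 M=T[[z]][t_0,\dots,t_r]/(t_0^q,\dots,t_r^q),\qquad
 G=zt_0u_0^{1/q}+\sum_{i=1}^rt_iu_i^{1/q}\in M .
\]
The matrix in question is that of $(w_1w_2+G)^j$ on the free $O$-module
$M[w_1,w_2]/(w_1^q,w_2^q)$.

Put $\theta=w_1w_2$. The monomials $w_1^{q-j}\theta^l$, $0\le l<j$, span a
direct summand of the $k[\theta]$-module $k[w_1,w_2]/(w_1^q,w_2^q)$
isomorphic to $k[\theta]/(\theta^j)$. So our cokernel has the direct
summand $M[\theta]/(\theta^j,(\theta+G)^j)$. The matrix of $(\theta+G)^j$
in the basis $1,\dots,\theta^{j-1}$ has entries $0$ and
$\binom jlG^{j-l}$ with $l<j$. These are divisible by $G$, and one of them
is $jG$. Regard $G$ for a moment as an indeterminate. Since $p\nmid j$,
the Smith normal form over $k[G]$ has an entry $G$. Thus $M/GM$ is a
direct summand of the cokernel.

The module $M/GM$ is graded by the total degree in the $t_i$. Its piece of
top degree $(r+1)(q-1)$ is
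\[
 T[[z]]/(zu_0^{1/q},u_1^{1/q},\dots,u_r^{1/q}).
\]
By \eqref{eq-obstruction} and Krull's intersection theorem, $u_0^{1/q}$ is
nonzero in the reduction of this module modulo $\pi^\nu$ for large $\nu$.
It is killed by $\eps=z^q$. Lemma \ref{lem-steady} now gives (1).

(2) Now let $z,t_i,w_i$ stand for the $pq$-th roots. The relevant free
$O$-module is
\[
 T_{e+1}(\gamma)[[z]][t_0,\dots,t_r,w_1,w_2]/
 (t_0^{pq},\dots,t_r^{pq},w_1^{pq},w_2^{pq}).
\]
It is free over the subalgebra $D$ generated over $T_{e+1}(\gamma)[[z]]$
by $w_1,w_2$ and the $\tau_i:=t_i^p$. Write
$u_0^{1/q}=\sum_{i=1}^rc_iu_i^{1/q}$ with $c_i\in T_{e+1}(\gamma)$. Then
\[
 g^{p/pq}=(w_1w_2)^p+\sum_{i=1}^r(\tau_i+c_iz^p\tau_0)\,u_i^{1/q}\in D.
\]
The substitution $\tau_i\mapsto\tau_i-c_iz^p\tau_0$, $1\le i\le r$,
preserves the ideal $(\tau_0^q,\dots,\tau_r^q)$. So it defines an
$O$-algebra automorphism of $D$, which carries $g^{p/pq}$ to an element
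not involving $z$. Hence every power of $g^{p/pq}$ is conjugate over $O$
to a matrix with entries in $k[[\pi]]$. Such a matrix is steady.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-level}]
One implication is Proposition \ref{prop-sufficient}. Suppose that
$(\mathrm P_e)$ fails for a formal arc $\gamma$. By Theorem
\ref{thm-Hochster}, there are $b_0,\dots,b_r\in T_e(\gamma)$ such that
$b_0$ lies in the ideal generated by $b_1,\dots,b_r$ in $T_{e+1}(\gamma)$,
but not in the one they generate in $T_e(\gamma)$.

Each $b_i$ is a finite sum $\sum_lc_{il}r_{il}^{1/q}$ with
$c_{il}\in k[[\pi]]$ and $r_{il}\in R$. Adjoin variables $y_{il}$ to $R$,
extend $\gamma$ by $y_{il}\mapsto c_{il}$, and put
$u_i=\sum_ly_{il}^qr_{il}$. This replaces $T_e(\gamma)$ by a faithfully
flat extension, in which $u_i^{1/q}=b_i$. A suspension of $X\times\AA^n$
is defined over $X$ by the same equation, so we may assume
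\eqref{eq-obstruction}.

Take a new variable $\zeta$, with the arc $\eta:\zeta\mapsto\pi\in V_1$,
and put $f=g\zeta^{pq}$. By \eqref{eq-E-product},
\[
 E_e^1(f,\tilde\gamma\times\eta)=E_e^1(g,\tilde\gamma)\times\{p\},\qquad
 E_{e+1}^{j'}(f,\tilde\gamma\times\eta)
 =E_{e+1}^{j'}(g,\tilde\gamma)\times\{j'\}.
\]
By Proposition \ref{prop-g}, $E_e^1(g,\tilde\gamma)$ is not contained in
$E_{e+1}^p(g,\tilde\gamma)$. So Proposition \ref{prop-criterion} applies.
\end{proof}

\section{A polynomial which singles out one exponent}\label{sec-polynomial}

The factor $\zeta^{pq}$ in the last proof depends on $e$. To obtain one
suspension for all large $e$, we replace it by $h\zeta^N$, where
\begin{equation}\label{eq-h}
\begin{gathered}
 N:=13p^3,\qquad
 H:=(\alpha-s\beta)(s\alpha-\beta)(\alpha-\beta)^{6p},\\
 h:=\alpha^{6p^2-p+1}\beta^{p-1}H^p\in\FF_p[\alpha,\beta,s].
\end{gathered}
\end{equation}
This section does not involve $X$. Its goal is the following.

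\begin{prop}\label{prop-h}
If $q\ge N$, then there is an arc $\omega:k[\alpha,\beta,s]\to V_2$ such
that:
\begin{enumerate}
\item $E_e^{q/p+1}(h,\omega)$ is not steady.
\item $E_{e+1}^{q+i}(h,\omega)$ is steady whenever $0<i<2pq/N$ and
$i\ne p$.
\end{enumerate}
\end{prop}

For the next two lemmas, let $q$ be any power of $p$ and let $i$ be an
integer with $0<i<2q/N$. Put
\begin{gather*}
 m=pi,\qquad n=(6p+1)m,\\
 a=\frac qp+(6p^2-p+1)i,\qquad b=q-\frac qp+(p-1)i,\\
 a'=q-a,\qquad b'=q-b.
\end{gather*}
The choice of $N$ gives $n\le q/p$. From this and the definitions,
\begin{equation}\label{eq-numbers}
 a+b=q+n-m,\qquad 2n\le q,\qquad m\le a'\le q-n,\qquad b'\ge0.
\end{equation}
We also have
\begin{equation}\label{eq-power}
 h^{q/p+i}=(\alpha^{6p-1}H)^q\cdot\alpha^a\beta^bH^m .
\end{equation}

Write $H(t)$ for the value of $H$ at $(\alpha,\beta)=(t,1)$. The roots of
$H(t)^m$ are $s$, $1$ and $s^{-1}$, with multiplicities $m$, $n-m$ and
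$m$. The module $\FF_p[s^{\pm1},\lambda][t]/(H(t)^m)$ has the basis
$1,t,\dots,t^{m+n-1}$. Let
\[
 \Delta_{q,i}(s,\lambda)\in\FF_p[s^{\pm1},\lambda]
\]
be the determinant, in this basis, of the $m+n$ elements
\begin{equation}\label{eq-columns}
 (t^q-\lambda)t^l\quad(0\le l<m),\qquad t^{a'+l}\quad(0\le l<n).
\end{equation}

\begin{lem}\label{lem-determinant}
Let $s_0\in k^*$ and $\lambda_0\in k\setminus\{0,1,s_0,s_0^{-1}\}$, and let
$\omega$ be the arc
\[
 \alpha\mapsto(\lambda_0+\eps)\pi,\qquad\beta\mapsto\pi,\qquad
 s\mapsto s_0 .
\]
Suppose that $\Delta_{q,i}(s_0^{1/q},\lambda)$ is a nonzero polynomial in
$\lambda$. Then $E_e^{q/p+i}(h,\omega)$ is steady if and only if
$\Delta_{q,i}(s_0^{1/q},\lambda_0)\ne0$.
\end{lem}

\begin{proof}
Let $\alpha,\beta,s$ stand for the $q$-th roots of the variables. Put
\[
 \lambda=\lambda_0+\eps,\qquad C=k[[\eps]][s]/(s^q-s_0),\qquad
 P=\alpha^q-\lambda\beta^q .
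\]
The ring $C$ is local, and finite free over $k[[\eps]]$. The algebra
$T_e(\omega)$ is obtained by base change from the free $O$-algebra
$C[[\beta]][\alpha]/(P)$, in which $\pi=\beta^q$. By the assumption on
$\lambda_0$, the first factor in \eqref{eq-power} acts as a power of $\pi$
times a unit of $O$. By Lemma \ref{lem-steady}, we must therefore decide
whether all the modules
\[
 L_\nu=C[\alpha,\beta]/(P,\ \beta^{\nu q},\ \alpha^a\beta^bH^m)
 \qquad(\nu\ge1)
\]
are free over $k[[\eps]]$.

The module $L_1$ is free, because $(P,\beta^q)=(\alpha^q,\beta^q)$ and so
its relations do not involve $\eps$.

The forms $P$ and $\alpha^a\beta^bH^m$ are coprime over the residue field
of $C$, and have degrees $q$ and $q+2n$. So the quotient of
$C[\alpha,\beta]$ by them is free over $C$ and vanishes in degrees
$\ge2q+2n-1$. Since $2n\le q$, this quotient equals $L_\nu$ for every
$\nu\ge3$.

It remains to consider $L_2$. We have
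$(P,\beta^{2q})=(P,\alpha^q\beta^q)$, and $\alpha^a\beta^b$ is a
nonzerodivisor modulo $P$. This gives an exact sequence
\[
 0\to Q\to L_2\to C[\alpha,\beta]/(P,\alpha^a\beta^b)\to0,\qquad
 Q:=C[\alpha,\beta]/(H^m,P,\alpha^{a'}\beta^{b'}).
\]
The last term of the sequence is free over $C$. So $L_2$ is free over
$k[[\eps]]$ if and only if every graded piece $Q_\ell$ is.

For $\ell<a'+b'$, only the relation $H^m$ contributes, and $Q_\ell$ is
free. Let $\ell\ge a'+b'$, and note that $a'+b'=q-n+m\ge m+n$. Setting
$(\alpha,\beta)=(t,1)$ identifies $Q_\ell$ with the quotient of
$C[t]/(H(t)^m)$ by the $C$-span of
\[
 (t^q-\lambda)t^l\quad(0\le l\le\ell-q),\qquad
 t^{a'+l}\quad(0\le l\le\ell-q+n-m).
\]
This list grows with $\ell$, and for $\ell=q+m-1$ it is
\eqref{eq-columns}.

If $\Delta_{q,i}(s_0^{1/q},\lambda_0)\ne0$, then \eqref{eq-columns} is a
basis over $C$. Each list is contained in this basis or contains it, so
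every $Q_\ell$ is free. Otherwise the determinant is a nonunit of $C$. Its
image in $C_{\mathrm{red}}=k[[\eps]]$ is nonzero by assumption, so it is a
unit of $C[\eps^{-1}]$. Then $Q_{q+m-1}$ is a nonzero torsion module.
\end{proof}

Next we locate the roots of $\Delta_{q,i}$ when $s$ is small.

\begin{lem}\label{lem-roots}
Let $K$ be an algebraically closed field of characteristic $p$ with a real
valuation $v$, and let $s\in K^*$ satisfy $v(s)>0$. Then
$\Delta_{q,i}(s,\lambda)\in K[\lambda]$ has degree $m$ and nonzero
constant term. Each of its roots $\lambda_0$ satisfies
\[
 \left|\frac{v(\lambda_0)}{v(s)}-(b-a)\right|<2m .
\]
\end{lem}

\begin{proof}
We may assume $v(s)=1$. We use standard facts on Schur polynomials
\cite[I.3, I.6]{Mac}. For $\nu_1<\dots<\nu_{m+n}$, the determinant of
$t^{\nu_1},\dots,t^{\nu_{m+n}}$ modulo $H(t)^m$ is a Schur polynomial
evaluated at the roots of $H(t)^m$. Its partition $\mu$ has the parts
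$\mu_l=\nu_l-(l-1)$, listed in increasing order. In every monomial of this
polynomial, the sum of any $c$ exponents lies between the sum of the $c$
smallest parts and the sum of the $c$ largest parts. A monomial whose
exponents are a permutation of $\mu$ has coefficient one. In particular,
the determinant has value at least
\begin{equation}\label{eq-Schur}
 (\text{sum of the $m$ smallest parts})-
 (\text{sum of the $m$ largest parts}).
\end{equation}

Write $\Delta_{q,i}=\sum_{l=0}^mc_l\lambda^l$. Then $c_l$ is a signed sum
of such determinants, indexed by the subsets $I\subset\{0,\dots,m-1\}$ with
$l$ elements. The exponents are the elements of $I$, the numbers
$a',\dots,a'+n-1$, and the numbers $q+\iota$ with $0\le\iota<m$ and
$\iota\notin I$. By \eqref{eq-numbers}, the three groups come in this
order. So the first $l$ parts are $\ge0$, the next $n$ parts equal $a'-l$,
and the last $m-l$ parts are $\le q-n$. Since $n\ge m$, the bound
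\eqref{eq-Schur} gives
\[
 v(c_l)\ge\chi(l):=(m-2l)(a'-l)-(m-l)(q-n).
\]
Using $b-a=2a'-q+n-m$, we rewrite this as
\begin{equation}\label{eq-chi}
 \chi(l)=\chi(0)-l(b-a)-2l(m-l).
\end{equation}

We claim that $v(c_l)=\chi(l)$ for $l=0$ and $l=m$. In both cases there is
only one determinant. For $l=0$, the partition has $n$ parts $a'$ and $m$
parts $q-n$. A monomial attaining \eqref{eq-Schur} must have exponent
$q-n$ at each root $s^{-1}$, which forces all its other exponents to be
$a'$. For $l=m$, there are $m$ parts $0$ and $n$ parts $a'-m$. A monomial
attaining \eqref{eq-Schur} must have exponent $0$ at each root $s$, which
forces all its other exponents to be $a'-m$. In each case exactly one
monomial attains the bound, and its coefficient is one. This proves the
claim, and hence the first assertion.

Let $\lambda_0$ be a root and put $\varrho=v(\lambda_0)-(b-a)$. By
\eqref{eq-chi},
\[
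 v(c_l\lambda_0^l)\ge\chi(0)+l\varrho-2l(m-l),
\]
with equality for $l=0$ and $l=m$. If $\varrho\ge2m$, then the term $l=0$
has strictly smaller value than all the others. If $\varrho\le-2m$, then
the term $l=m$ does. Neither is possible for a root.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-h}]
Put $c=6p^2-2p+2$, so that $b-a=q-2q/p-ci$. Note that $c\ge2p(2p+1)$.

We first work in an algebraically closed valued field $K\supset k$, and
take $s_0\in K$ with $v(s_0)=1$. Let $\lambda_0$ be a root of
$\Delta_{q,1}(s_0^{1/q},\lambda)$, and define $\kappa$ by
\[
 v(\lambda_0)=1-\frac2p-\frac\kappa q .
\]
Lemma \ref{lem-roots} gives $|\kappa-c|<2p$. Hence
$0<\kappa<6p^2+2<q/3$. So $v(\lambda_0)$ lies in $(-1,0)$ if $p=2$, and in
$(0,1)$ if $p\ge3$. In particular
$\lambda_0\notin\{0,1,s_0,s_0^{-1}\}$.

Suppose that $\Delta_{pq,i}(s_0^{1/pq},\lambda_0)=0$ for some $i$ with
$0<i<2pq/N$. Lemma \ref{lem-roots}, applied to $pq$, gives
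$|p\kappa-ci|<2pi$. Therefore
\[
 c\,|i-p|\le|ci-p\kappa|+p\,|\kappa-c|<2p(i+p)\le2p\,(|i-p|+2p).
\]
Since $c\ge2p(2p+1)$, this forces $i=p$.

Consequently the following finite system in $(\sigma,\lambda_0)$ has a
solution over $K$, with $\sigma=s_0^{1/pq}$:
\begin{gather*}
 \sigma\ne0,\qquad\lambda_0\notin\{0,1,\sigma^{pq},\sigma^{-pq}\},\\
 \Delta_{q,1}(\sigma^p,0)\ne0,\qquad\Delta_{q,1}(\sigma^p,\lambda_0)=0,\\
 \Delta_{pq,i}(\sigma,\lambda_0)\ne0\qquad(0<i<2pq/N,\ i\ne p).
\end{gather*}
By the Nullstellensatz it has a solution over $k$. Take the arc of Lemma
\ref{lem-determinant} for this $\lambda_0$ and $s_0=\sigma^{pq}$. That
lemma, applied at the levels $e$ and $e+1$, gives (1) and (2).
\end{proof}

\section{Proof of Theorem \ref{thm-converse}}\label{sec-converse}

We first show that a non-F-pure branch gives one obstruction valid for all
large $e$. The length estimate in the proof is the one used in \cite{Y12}
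to show that F-blowups separate branches.

\begin{lem}\label{lem-obstruction}
Suppose that a branch $A$ of $X=\Spec R$ is not F-pure. Then there are a
formal arc $\gamma$ and elements $u_0,\dots,u_r\in R$ which satisfy
\eqref{eq-obstruction} for every sufficiently large $e$.
\end{lem}

\begin{proof}
Let $\fm$ be the maximal ideal of $A$. By Theorem \ref{thm-Hochster},
there are an ideal $J\subset A$ and an element $u_0\in A\setminus J$ with
$u_0\in JA^{1/p}$. After adding a high power of $\fm$ to $J$, we may
assume that $J$ is $\fm$-primary. Then $J$ is generated by the images of
elements $u_1,\dots,u_r\in R$. After changing $u_0$ modulo $J$, we may
assume that it also comes from $R$.

Choose $0\ne c\in R$ with $R_c$ regular. Its image in $A$ is nonzero, so
some one-dimensional quotient domain of $A$ does not kill $c$. The
normalization of this quotient is $k[[\pi]]$. We obtain a formal arc
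$\gamma$ lying on $A$. By \eqref{eq-branch}, the second condition of
\eqref{eq-obstruction} holds for every $e$.

Let $I_e$ be the kernel of the surjective ring homomorphism
\[
 A\to T_e(\gamma)/\pi T_e(\gamma),\qquad u\mapsto u^{1/q}.
\]
It has colength $q^d$ and contains $\fm^{[q]}$. In terms of
\eqref{eq-branch}, the rule $\xi\otimes b\mapsto\xi^p\otimes b^p$ defines
a ring homomorphism $T_{e+1}(\gamma)\to T_e(\gamma)$. It sends $\pi$ to
$\pi^p$ and $u^{1/pq}$ to $u^{1/q}$. Hence $I_{e+1}\subset I_e$.

If a nonzero $u$ belonged to every $I_e$, then $\dim A/(u)=d-1$ would give
\[
 q^d\le\operatorname{length}A/(uA+\fm^{[q]})=O(q^{d-1}),
\]
which is absurd. So $\bigcap_eI_e=0$. Since $A$ is complete, Chevalley's
lemma shows that $I_e\subset J$ for all large $e$. For such $e$ we have
$u_0\notin J+I_e$, and the first condition of \eqref{eq-obstruction}
follows.
\end{proof}

Fix $\gamma$ and $u_0,\dots,u_r$ as in the lemma. With $g$, $h$ and $N$ as
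in \eqref{eq-g} and \eqref{eq-h}, put
\[
 f:=gh\zeta^N,\qquad Y:=\{xy=f\}\subset X\times\AA^{r+8}\times\AA^2 .
\]
This suspension does not depend on $e$. Let $e$ be so large that
\eqref{eq-obstruction} holds and $q\ge N$. We show that $\rho_e$ is not a
morphism for $Y$.

For the arc $\eta:\zeta\mapsto\pi$, we have $T_e(\eta)=k[[\pi^{1/q}]]$. So
$E_e^j(\zeta^N,\eta)$ consists of $\lfloor Nj/q\rfloor$ and
$\lceil Nj/q\rceil$, and
\begin{equation}\label{eq-window}
 N/p+1\in E_e^j(\zeta^N,\eta)\iff0<j-q/p<2q/N .
\end{equation}
The same holds with $e+1$ and $pq$ in place of $e$ and $q$.

Let $\omega$ be the arc of Proposition \ref{prop-h}, and consider the arc
$\Gamma=\tilde\gamma\times\omega\times\eta$ with values in $V_5$. Put
$j=q/p+1$. Then $0<j<q$ and $p\nmid j$. By Propositions \ref{prop-g}(1)
and \ref{prop-h}(1), there are elements
\[
 a_1\in E_e^j(g,\tilde\gamma),\qquad a_2\in E_e^j(h,\omega),
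\]
neither of which lies in $\ZZ\times\{0\}$. By \eqref{eq-E-product} and
\eqref{eq-window},
\[
 (a_1,a_2,N/p+1)\in E_e^j(f,\Gamma).
\]

Suppose that this element belongs to $E_{e+1}^{j'}(f,\Gamma)$ for some
$j'$. Its last component shows that $j'=q+i$ with $0<i<2pq/N$. The
component $a_2$ and Proposition \ref{prop-h}(2) then give $i=p$. So $p$
divides $j'$, and the component $a_1$ contradicts Proposition
\ref{prop-g}(2). Proposition \ref{prop-criterion} therefore applies, and
Theorem \ref{thm-converse} is proved.

\begin{rem}
The proof of Proposition \ref{prop-criterion} produces arcs with a common
center on $\FB_{e+1}Y$ and infinitely many centers on $\FB_eY$.
Normalization has finite fibers. So even the normalization of
$\FB_{e+1}Y$ does not dominate $\FB_eY$.
\end{rem}

\section{Proof of Proposition \ref{prop-F-rational}}\label{sec-F-rational}

(1) We use the section ring of a $\QQ$-divisor on $\PP^1$, as in
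Watanabe's examples of F-rational rings which are not F-pure \cite{Wa}.
Put $Q=pq$, and choose distinct $c_1,\dots,c_{Q-1}\in k$. Let $D$ be the
sum of the points $t=c_i$ of $\PP^1$, and let $F=\prod_i(t-c_i)$. Define
\[
 R=\bigoplus_{n\ge0}H^0(\PP^1,\lfloor n/Q\rfloor D)\,z^n\subset k(t)[z].
\]
By partial fractions, $R$ is generated by $z$ and the elements
$x_i=z^Q/(t-c_i)$, and
\[
 R/(z)=k[x_1,\dots,x_{Q-1}]/(x_ix_l:i\ne l).
\]
This quotient is Cohen--Macaulay and F-pure, and $R_z$ is regular. An
F-finite Cohen--Macaulay local ring is F-rational if it has a
nonzerodivisor in its maximal ideal with F-injective quotient and regular
localization \cite[Proposition 2.13]{FW}. So $X=\Spec R$ is an F-rational
surface.

For $\lambda\in k$ with $F(\lambda)\ne0$, let $\gamma_\lambda$ be the
formal arc $z\mapsto\pi$, $t\mapsto\lambda$. Let $q'=p^{e'}$, and identify
$R^{1/q'}$ with $R$ by the $q'$-th power map. Then
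\[
 T_{e'}(\gamma_\lambda)=\prod_{n\ge0}W_nz^n,\qquad\pi=z^{q'},
\]
where $W_n$ is the image of $H^0(\lfloor n/Q\rfloor D)$ in
$k[t]/(t-\lambda)^{q'}$. Put $W_n=0$ for $n<0$. The ideal of
$Z_{e'}(\gamma_\lambda)$ is homogeneous, and its piece of degree $n$ is
the preimage of $W_{n-q'}z^n$ in $R_n$. Note that $W_n=k$ for $0\le n<Q$,
and that $H^0(D)=F^{-1}k[t]_{<Q}$, where the subscript bounds the degree.

For $q'=Q$, the map $H^0(D)\to k[t]/(t-\lambda)^Q$ is bijective. So the
ideal of $Z_{e+1}(\gamma_\lambda)$ is
\[
 \bigoplus_{Q\le n<2Q}kz^n\ \oplus\ \bigoplus_{n\ge2Q}R_n ,
\]
which is independent of $\lambda$.

For $q'=q$, the piece of degree $Q$ of the ideal of $Z_e(\gamma_\lambda)$
is
\[
 z^QF^{-1}\bigl(kF+(t^q-\lambda^q)\,k[t]_{<Q-q}\bigr).
\]
It has dimension $Q-q+1<Q$. The sum of these pieces for two distinct
values of $\lambda$ contains $z^QF^{-1}$ times
$k[t]_{<Q-q}+t^qk[t]_{<Q-q}$. Since $Q\ge2q$, this sum is all of $R_Q$,
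which has dimension $Q$. So the $Z_e(\gamma_\lambda)$ are pairwise
distinct. By Lemma \ref{lem-arcs}(1), $\rho_e$ is not a morphism.

(2) By Theorem \ref{thm-sufficient}, the surface just constructed has a
non-F-pure branch. In view of Theorem \ref{thm-converse}, it is enough to
show that a suspension of an F-rational variety is F-rational.

We recall the standard criterion (see \cite{Ve}). Let $B$ be the
coordinate ring of a Cohen--Macaulay affine variety, and let $0\ne c\in B$
with $B_c$ regular. Then $B$ is F-rational if and only if the Frobenius
trace maps $(c\,\omega_B)^{1/q}$ onto the canonical module $\omega_B$ for
some $q>1$.

F-rationality passes to polynomial rings \cite{Ve}. So let $S$ be
F-rational and $B=S[x,y]/(xy-f)$. Then $B$ is Cohen--Macaulay, and
$\omega_B$ is generated by $\omega_S\,dx/x$ by adjunction. Choose a
nonzero multiple $c\in S$ of $f$ with $S_c$ regular. Then
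$B_c=S_c[x^{\pm1}]$ is regular. For $\varphi\in\omega_S$, the trace of $B$
sends $(\varphi\,dx/x)^{1/q}$ to $\operatorname{Tr}_S(\varphi^{1/q})\,dx/x$,
as one checks on $S_c[x^{\pm1}]$. For suitable $q$, the image of
$(c\,\omega_B)^{1/q}$ therefore contains $\omega_S\,dx/x$, and so equals
$\omega_B$. Hence $B$ is F-rational.

\end{document}
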